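\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sC}{\mathbb{C}}
\newcommand{\PCn}{\mathbb{P}(\mathbb{C}^n)}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}

\title{A short proof of the triangle inequality for pure-state distances induced by a distance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller and Bistro\'n proved that every $n\times n$ distance matrix induces, for each $p\geq2$, a distance $d_p$ on the space $\PCn$ of pure quantum states. We give a short, self-contained proof of their theorem in full generality. Diagonalizing a single Hermitian matrix, a signed combination of the projections onto three given states, turns the triangle inequality for these states into a weighted inequality for three orthonormal vectors. The latter follows by averaging H\"older's inequality over a random triangle in the underlying metric space. Neither the constrained optimization nor the convex geometry of the original proof is needed.
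\end{abstract}

MSC classes: 54E35, 15A42, 15A15

\section{Introduction and main result}

The pure states of a quantum system with $n$ levels are the points of the complex projective space $\PCn$. We represent a state by a unit column vector $\bx\in\sC^n$, unique up to a phase, or by the projection $\bx\bx^\dag$. The familiar distances between states, such as the Hilbert--Schmidt distance $(1-|\bx^\dag\by|^2)^{1/2}$, are unitarily invariant. They therefore cannot express that some levels are closer to each other than others.

The quantum transport problem of \cite{CEFZ,FECZ} takes such a geometry as its input. The resulting Wasserstein semidistances can violate the triangle inequality on mixed states \cite{GJY,MillerComment}. For pure states and exponent $p=2$, the inequality was conjectured in \cite{BEFMZ}, where it was proved for $n=3$ and for several classes of metrics, among them the Euclidean ones. Miller and Bistro\'n \cite{MB} then established it for every metric and every $p\geq2$. Theirs is the only proof of the general statement that we know of, and the purpose of this note is to give a simpler one.

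Let $(E_{ij})$ be a \emph{distance matrix}, that is, the matrix of a metric on $\{1,\ldots,n\}$. For unit vectors $\bx,\by\in\sC^n$ put
\begin{align}
\label{dp}
d_p(\bx,\by):=\Big(\sum_{i<j}E_{ij}^p\,|x_iy_j-x_jy_i|^2\Big)^{1/p}.
\end{align}

\begin{theorem}[{\cite[Theorem 1]{MB}}]
\label{main}
Formula \eqref{dp} defines a distance on $\PCn$ whenever $n\geq2$, $p\geq2$ and $(E_{ij})$ is a distance matrix. In particular, all unit vectors $\bx,\by,\bz\in\sC^n$ obey
\begin{align}
\label{triangle}
d_p(\bx,\by)\leq d_p(\bx,\bz)+d_p(\by,\bz).
\end{align}
\end{theorem}

The range of $p$ cannot be enlarged \cite[Remark 4]{MB}. We first dispose of the routine parts of the statement and explain how our argument relates to the original one.

\begin{remark}
\label{routine}
Only \eqref{triangle} requires proof. Expression \eqref{dp} is symmetric and insensitive to phases, and it vanishes exactly when all the minors $x_iy_j-x_jy_i$ do, that is, when $\bx$ and $\by$ represent the same state. We may also assume that $n\geq3$. If $n=2$, add a third point at distance $E_{12}$ from the other two and append a zero coordinate to every vector; this does not change \eqref{dp}.
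\end{remark}

\begin{remark}
The proof in \cite{MB} has two stages. The first, which extends the method of \cite{BEFMZ}, is a reduction to orthonormal triples. It settles the case $n=3$ by Lagrange multipliers and a case analysis of the critical points, and passes to general $n$ using the Hodge star. We replace this entire stage by one diagonalization (Proposition \ref{reduction}), which is the main new idea of this note.

The second stage treats orthonormal triples by means of a convexity theorem, proved with polyhedral cones, support functions and the Birkhoff--von Neumann theorem. Our reduction leaves an inequality that is \emph{linear} in $d_p^p$, and so the convexity theorem is no longer needed. We do keep the determinantal weights of \cite[Section 3]{MB} and two elementary facts found there, namely Lemma \ref{minlemma} and identity \eqref{sumrule} below. Both are proved here in full.
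\end{remark}

Section \ref{sec2} contains the reduction. Section \ref{sec3} proves the weighted inequality for orthonormal triples (Proposition \ref{orthonormal}) and deduces Theorem \ref{main}. Throughout, $n\geq3$ and
\begin{align*}
q:=\frac1{p-1}\in(0,1].
\end{align*}

\section{The reduction to orthonormal triples}
\label{sec2}

We work with a weighted form of the triangle inequality, because the vectors can then be made orthonormal at the price of changing the weights.

\begin{proposition}
\label{reduction}
Let $\bx,\by,\bz\in\sC^n$ be unit vectors and let $a,b,c>0$ satisfy $a^q+b^q=c^q$. Then there are orthonormal $\bu,\bv,\bw\in\sC^n$ and numbers $\alpha\geq\beta\geq0$, $\gamma\geq0$ with $\alpha^q+\beta^q\leq\gamma^q$ such that
\begin{align}
\label{transfer}
\begin{split}
&ab\,d_p^p(\bx,\by)-ac\,d_p^p(\bx,\bz)-bc\,d_p^p(\by,\bz)\\
&\qquad=\alpha\beta\,d_p^p(\bu,\bv)-\alpha\gamma\,d_p^p(\bu,\bw)-\beta\gamma\,d_p^p(\bv,\bw).
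\end{split}
\end{align}
\end{proposition}

\begin{proof}
Let $V$ be a three-dimensional subspace containing $\bx,\by,\bz$. By the spectral theorem, $V$ has an orthonormal basis $\bu,\bv,\bw$ such that
\begin{align*}
\bM:=a\,\bx\bx^\dag+b\,\by\by^\dag-c\,\bz\bz^\dag
=\alpha\,\bu\bu^\dag+\beta\,\bv\bv^\dag-\gamma\,\bw\bw^\dag,
\qquad \alpha\geq\beta\geq-\gamma.
\end{align*}
The Cauchy--Binet formula, applied to the first decomposition, gives
\begin{align*}
M_{ii}M_{jj}-|M_{ij}|^2=ab\,|x_iy_j-x_jy_i|^2-ac\,|x_iz_j-x_jz_i|^2-bc\,|y_iz_j-y_jz_i|^2,
\end{align*}
and it applies in the same way to the second. Hence both sides of \eqref{transfer} are equal to\footnote{This quadratic form, with the opposite sign, is used in \cite[Section 4]{MB} to extend $d_p$ to mixed states for those $(E_{ij})$ that make it definite on traceless matrices. We need no definiteness.}
$\sum_{i<j}E_{ij}^p\,(M_{ii}M_{jj}-|M_{ij}|^2)$.

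It remains to locate the eigenvalues. On unit vectors, the quadratic form of $\bM$ is nonnegative on $\bz^\perp$, at most $a$ on $\by^\perp$, at most $b$ on $\bx^\perp$, and at least $-c$ everywhere. Each of these three hyperplanes meets $V$ in dimension at least two. The min-max principle on $V$ and a comparison of traces therefore give
\begin{align}
\label{spectrum}
0\leq\beta\leq\min\{a,b\},\qquad \gamma\leq c,\qquad \alpha+\beta+c=a+b+\gamma.
\end{align}
Since $q\leq1$, we have $c=(a^q+b^q)^{1/q}\geq a+b$, whence $\gamma\geq\alpha+\beta$. Thus $a,b,\gamma$ all lie in $[\beta,c]$. List these three numbers as $m_1\leq m_2\leq m_3$ and note that $m_2>0$. The concave function $g(t):=t^q-qm_2^{q-1}t$ is nondecreasing on $[0,m_2]$ and nonincreasing on $[m_2,\infty)$. Comparing term by term,\footnote{This step is the three-variable case of the classical majorization inequality of Hardy, Littlewood, P\'olya and Karamata; see \cite{HLP}.} we get
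\begin{align*}
g(\beta)+g(\alpha)+g(c)\leq g(m_1)+g(m_2)+g(m_3).
\end{align*}
The linear parts cancel by \eqref{spectrum}, leaving $\alpha^q+\beta^q+c^q\leq a^q+b^q+\gamma^q$. As $c^q=a^q+b^q$, this is the required inequality.
\end{proof}

\section{A random triangle and the proof of the triangle inequality}
\label{sec3}

We now show that the right-hand side of \eqref{transfer} is never positive.

\begin{proposition}
\label{orthonormal}
Let $\bu,\bv,\bw\in\sC^n$ be orthonormal and let $\alpha\geq\beta\geq0$, $\gamma\geq0$ satisfy $\alpha^q+\beta^q\leq\gamma^q$. Then
\begin{align*}
\alpha\beta\,d_p^p(\bu,\bv)\leq\gamma\big(\alpha\,d_p^p(\bu,\bw)+\beta\,d_p^p(\bv,\bw)\big).
\end{align*}
\end{proposition}

The proof uses the determinants
\begin{align*}
D_{ijk}:=\det\begin{pmatrix}u_i&u_j&u_k\\ v_i&v_j&v_k\\ w_i&w_j&w_k\end{pmatrix}.
\end{align*}
By orthonormality and the Cauchy--Binet formula,
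\begin{align}
\label{mass}
\sum_{i<j<k}|D_{ijk}|^2=1=\sum_{i<j}|u_iv_j-u_jv_i|^2.
\end{align}
We may thus draw a random triangle $i<j<k$ with probability $|D_{ijk}|^2$, and we write $\Ex$ for the expectation. This distribution does not depend on the order of $\bu,\bv,\bw$. The next lemma, and the truncation used to prove it, come from \cite[Lemma 13]{MB}. It is also an instance of Lyons' stochastic domination between the determinantal measures of nested subspaces \cite{Lyons}.

\begin{lemma}
\label{minlemma}
Every real symmetric $n\times n$ matrix $(h_{ij})$ satisfies
\begin{align*}
\Ex\min\{h_{ij},h_{ik},h_{jk}\}\leq\sum_{i<j}h_{ij}\,|u_iv_j-u_jv_i|^2.
\end{align*}
\end{lemma}

\begin{proof}
For any antisymmetric complex matrix $(S_{ij})$, expanding the squares and using $\|\bw\|=1$ gives
\begin{align}
\label{wedge}
\sum_{i<j<k}|S_{ij}w_k+S_{jk}w_i+S_{ki}w_j|^2
=\sum_{i<j}|S_{ij}|^2-\sum_j\Big|\sum_i\bar w_iS_{ij}\Big|^2
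\leq\sum_{i<j}|S_{ij}|^2.
\end{align}
By \eqref{mass}, we may add a constant to all the $h_{ij}$ and so assume that they are nonnegative. Given $t\geq0$, put $S_{ij}:=u_iv_j-u_jv_i$ if $h_{ij}>t$, and $S_{ij}:=0$ otherwise. When $h_{ij},h_{ik},h_{jk}$ all exceed $t$, the corresponding summand on the left of \eqref{wedge} is $|D_{ijk}|^2$. Consequently,
\begin{align*}
\Pr\big(\min\{h_{ij},h_{ik},h_{jk}\}>t\big)\leq\sum_{i<j:\ h_{ij}>t}|u_iv_j-u_jv_i|^2.
\end{align*}
Integrating over $t\in[0,\infty)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orthonormal}]
Let $A\leq B\leq C$ be the side lengths $E_{ij},E_{ik},E_{jk}$ of the random triangle, in increasing order. Apply Lemma \ref{minlemma} to the pair $\bu,\bv$ with $h_{ij}=-E_{ij}^p$, and to the pair $\bu,\bw$ with $h_{ij}=E_{ij}^p$. This gives
\begin{align}
\label{bounds}
d_p^p(\bu,\bv)\leq\Ex\,C^p,\qquad d_p^p(\bu,\bw)\geq\Ex\,A^p.
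\end{align}
Expanding $D_{ijk}$ along its last column and using orthonormality, we find
\begin{align*}
\sum_{k=1}^n|D_{ijk}|^2=|u_iv_j-u_jv_i|^2+|u_iw_j-u_jw_i|^2+|v_iw_j-v_jw_i|^2.
\end{align*}
Multiply this by $E_{ij}^p$ and sum over $i<j$. Each triangle is counted once for each of its sides, so
\begin{align}
\label{sumrule}
\Ex(A^p+B^p+C^p)=d_p^p(\bu,\bv)+d_p^p(\bu,\bw)+d_p^p(\bv,\bw).
\end{align}
The first bound in \eqref{bounds} now shows that $d_p^p(\bu,\bw)+d_p^p(\bv,\bw)\geq\Ex(A^p+B^p)$. Adding $\beta$ times this inequality to $\alpha-\beta$ times the second bound in \eqref{bounds}, we obtain
\begin{align}
\label{lower}
\alpha\,d_p^p(\bu,\bw)+\beta\,d_p^p(\bv,\bw)\geq\Ex(\alpha A^p+\beta B^p).
\end{align}
Finally, $C\leq A+B$ because $(E_{ij})$ is a distance matrix. By H\"older's inequality,
\begin{align*}
\alpha\beta\,C^p&\leq\big(\beta^{1/p}\cdot\alpha^{1/p}A+\alpha^{1/p}\cdot\beta^{1/p}B\big)^p\\
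&\leq(\beta^q+\alpha^q)^{p-1}(\alpha A^p+\beta B^p)\leq\gamma\,(\alpha A^p+\beta B^p).
\end{align*}
Take expectations, then use \eqref{bounds} on the left and \eqref{lower} on the right.
\end{proof}

All that is left is to choose the weights.

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{routine}, we need only prove \eqref{triangle} for $n\geq3$. Put $s:=d_p(\bx,\bz)$ and $t:=d_p(\by,\bz)$. If $s$ or $t$ vanishes, then $\bz$ is the same state as $\bx$ or $\by$, and \eqref{triangle} is an equality. Otherwise the numbers
\begin{align*}
a:=t^{p-1},\qquad b:=s^{p-1},\qquad c:=(s+t)^{p-1}
\end{align*}
are positive and satisfy $a^q+b^q=c^q$. Propositions \ref{reduction} and \ref{orthonormal} give
\begin{align*}
ab\,d_p^p(\bx,\by)\leq c\,(as^p+bt^p)=abc\,(s+t)=ab\,(s+t)^p,
\end{align*}
and therefore $d_p(\bx,\by)\leq s+t$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BEFMZ}
R.~Bistro\'n, M.~Eckstein, S.~Friedland, T.~Miller, and K.~\.Zyczkowski.
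\newblock A new class of distances on complex projective spaces.
\newblock {\em Linear Algebra Appl.}, 721:577--611, 2025.

\bibitem{CEFZ}
S.~Cole, M.~Eckstein, S.~Friedland, and K.~\.Zyczkowski.
\newblock On quantum optimal transport.
\newblock {\em Math. Phys. Anal. Geom.}, 26:14, 2023.

\bibitem{FECZ}
S.~Friedland, M.~Eckstein, S.~Cole, and K.~\.Zyczkowski.
\newblock Quantum Monge--Kantorovich problem and transport distance between density matrices.
\newblock {\em Phys. Rev. Lett.}, 129:110402, 2022.

\bibitem{GJY}
M.~Gao, Z.~Ji, and T.~Yu.
\newblock No-go theorems for quantum transport metrics from fixed cost operators, 2026, arXiv:2607.28358.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\newblock {\em Inequalities}.
\newblock Cambridge University Press, 2nd edition, 1952.

\bibitem{Lyons}
R.~Lyons.
\newblock Determinantal probability measures.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 98:167--212, 2003.

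\bibitem{MillerComment}
T.~Miller.
\newblock Comment on `Quantum Monge--Kantorovich problem and transport distance between density matrices', 2026, arXiv:2607.07764.

\bibitem{MB}
T.~Miller and R.~Bistro\'n.
\newblock Distances between pure quantum states induced by a distance matrix, 2025, arXiv:2509.14727.
\newblock Statement numbers refer to the revised version, which includes Section 4 on mixed states.

\end{thebibliography}
\end{document}
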